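\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\height}{\operatorname{ht}}

\begin{document}

\title[Embedded primes and the packing problem]
{The First Embedded Prime and the Packing Problem for Two-level Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
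Call a square-free monomial ideal two-level if, at each of its minimal
primes, its minimal generators have at most two different orders. We prove
the conjecture of Conforti and Cornu\'ejols for these ideals. More
precisely, a two-level ideal is normally torsion-free if and only if its
symbolic powers are the integral closures of its ordinary powers and it has
no minor isomorphic to Seymour's $Q_6$. The proof rests on a description of
the first power $I^k$ with an embedded prime, valid for every square-free
monomial ideal $I$. This description also shows that $k$ is at most the
largest number of minimal primes containing one variable, and that $k$ is
at most the big height of $I$ when $I$ is two-level.
\end{abstract}

\maketitle

\section{Introduction}

Square-free monomial ideals and simple hypergraphs carry the same
information. If $\cH$ is a simple hypergraph, or \emph{clutter}, on the
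vertices $x_1,\dots,x_d$, then its \emph{edge ideal} in the polynomial ring
$R=\Bbbk[x_1,\dots,x_d]$ over a field $\Bbbk$ is
$$I=\Big(\prod_{x\in E}x \ \Big|\ E \text{ is an edge of } \cH\Big).$$
The minimal primes of $I$ are generated by the minimal vertex covers of
$\cH$. The order of a generator at a minimal prime is the number of
vertices that the corresponding edge and cover have in common.

The ideal $I$ is \emph{normally torsion-free} if none of its powers has an
embedded prime. Conforti and Cornu\'ejols \cite{CC} conjectured, in the
language of clutters, that this happens exactly when $I$ has the
\emph{packing property} (definitions are recalled in
Section~\ref{sec:prelim}). By a theorem of Lehman \cite{Leh}, the packing
property implies that $I$ is \emph{Fulkersonian}, which means that
$I^{(t)}=\overline{I^t}$ for all $t$. The difficulty is that Fulkersonian
ideals need not be normally torsion-free. The standard example is
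\begin{equation}\label{eq:Q6}
Q_6=(x_1x_2x_3,\ x_1y_2y_3,\ y_1x_2y_3,\ y_1y_2x_3).
\end{equation}
The stronger $\tau=2$ conjecture of Cornu\'ejols, Guenin and Margot
\cite{CGM} predicts that every Fulkersonian, minimally non-packing ideal has
height two, as $Q_6$ does.

For graphs, the Conforti--Cornu\'ejols conjecture follows from \cite{SVV}.
Both conjectures are known for two classes defined by the orders of the
generators at the minimal primes. Seymour \cite{Sey} treated the
\emph{binary} case, in which all orders are odd. The \emph{diadic} case, in
which all orders are $1$ or $2$, is treated in \cite{CGM}. H\`a and Morey
\cite{HM} approached the problem through the first power with an embedded
prime, and proved that a minimal counterexample is not unmixed. They also
conjectured that this power is at most $\lceil (d+1)/2\rceil$. Monta\~no and
N\'u\~nez-Betancourt \cite{MNB} bounded it by $\lceil\mu/2\rceil$, where
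$\mu$ is the number of generators. Nasernejad and Toledo \cite{NT} have
recently proved a rank bound that implies both of these bounds. In this
paper we study the same power by means of the primary decomposition of $I$.

We say that $I$ is \emph{two-level} if at each minimal prime the generators
have at most two different orders. The orders may be arbitrarily large and
may depend on the prime. The Conforti--Cornu\'ejols conjecture is the
covering analogue of Lov\'asz's replication lemma for perfect graphs
\cite{Lov}. There the corresponding condition is automatic, since a clique
and a stable set share $0$ or $1$ vertices.

Our main result, Theorem~\ref{thm:main}, shows that $Q_6$ is the only
obstruction among Fulkersonian two-level ideals. Both conjectures follow for
all two-level ideals (Corollary~\ref{cor:CC}). For an arbitrary square-free
monomial ideal, we bound the first power with an embedded prime by the
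largest number of minimal primes containing one variable
(Corollary~\ref{cor:Delta}). We also bound it by the big height plus a term
that vanishes for two-level ideals (Theorem~\ref{thm:height}). Neither bound
involves the number of variables or of generators.
Corollary~\ref{cor:diadic} refines the diadic theorem of \cite{CGM} to a
statement about the first $n$ powers. We do not settle the
Conforti--Cornu\'ejols conjecture in general, and
Remark~\ref{rmk:limit} says where our argument stops.

Section~\ref{sec:first} is algebraic. We pass to a minor that is minimal
with an embedded prime in its $k$-th power, and we factor suitable
multiples of a monomial of $I^{(k)}\setminus I^k$. This produces $k$ minimal
primes through each variable. The reduction to minimal minors follows
\cite{HM}. The primes we obtain are analogous to the ``mates'' in Guenin's
proof \cite{Gue} of Seymour's theorem.

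Section~\ref{sec:two} uses linear algebra. We regard minimal primes as
linear forms, choose a basis among the relevant ones, and count the
incidences between variables and basis elements in two ways. Counts of this
kind go back to Lehman \cite{Leh}, and to Gasparian \cite{Gas} for perfect
graphs. Lehman's count concerns ideals that are not Fulkersonian, whereas
ours also applies to Fulkersonian ones.

\section{Preliminaries}\label{sec:prelim}

Throughout, $I$ is a nonzero proper square-free monomial ideal of $R$. A
\emph{generator} of $I$ always means a minimal monomial generator. We
identify a monomial prime $P$ with the set of variables that it contains.
For a monomial $u$, the \emph{order} $v_P(u)$ is the sum of the exponents in
$u$ of the variables of $P$. The $t$-th symbolic power of $I$ is
$$I^{(t)}=\bigcap_{P\in\Min(R/I)}P^t,$$
so $u\in I^{(t)}$ if and only if $v_P(u)\ge t$ for every minimal prime $P$.
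A monomial $u$ lies in the integral closure $\overline{I^t}$ if and only if
$u^M\in I^{tM}$ for some $M\ge1$. We have
$I^t\subseteq\overline{I^t}\subseteq I^{(t)}$, and $I^t$ has an embedded
prime exactly when $I^t\ne I^{(t)}$. Put
$$e(I)=\inf\{t \mid I^t\ne I^{(t)}\}.$$
Thus $e(I)\ge2$, and $I$ is normally torsion-free if and only if
$e(I)=\infty$.

A \emph{minor} of $I$ is obtained by setting some variables equal to $0$
(deletion) and some equal to $1$ (contraction). It is an ideal in the
polynomial ring on the remaining variables, and it is \emph{proper} if at
least one variable has been removed. For the zero and unit ideals we agree
that symbolic and ordinary powers coincide. These two ideals are disregarded
in the next definition. We write $\beta_1(I)$ for the largest number of
pairwise coprime generators of $I$.

\begin{definition}
The ideal $I$ has the \emph{packing property} if $\beta_1(J)=\height J$ for
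every minor $J$ of $I$. It is \emph{minimally non-packing} if it lacks this
property and all its proper minors have it. Following \cite{DDGHN}, $I$ is
\emph{$n$-packed} if $\beta_1(J)\ge\min\{n,\height J\}$ for every minor $J$.
\end{definition}

The product of all the variables lies in $I^{(t)}$ if and only if
$t\le\height I$, and it lies in $I^t$ if and only if $t\le\beta_1(I)$. For
instance, $\height Q_6=2$ and $\beta_1(Q_6)=1$, so $e(Q_6)=2$.

We use one result from the literature. It is a consequence of Lehman's
structure theorem \cite{Leh} (see \cite{CGM}), and the translation into
ideal theory can be found in \cite{Tru}.

\begin{theorem}[Lehman]\label{thm:lehman}
If $I$ has the packing property, then $I$ is Fulkersonian, that is,
$I^{(t)}=\overline{I^t}$ for all $t\ge1$.
\end{theorem}

\begin{definition}
The \emph{levels} of $P\in\Min(R/I)$ are the numbers $v_P(g)$, where $g$
runs over the generators of $I$. The prime $P$ is \emph{two-level} if it has
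at most two levels. The ideal $I$ is \emph{two-level} if all its minimal
primes are.
\end{definition}

Since $P$ is a minimal vertex cover, $1$ is always a level. So for each
two-level prime $P$ there is an integer $c_P\ge1$ such that
\begin{equation}\label{eq:c}
v_P(g)-1\in\{0,c_P\}\quad\text{for every generator } g.
\end{equation}
We take $c_P=1$ if $1$ is the only level. The diadic ideals are the
two-level ideals with $c_P=1$ for all $P$. They include the edge ideals and
the cover ideals of all graphs.

\begin{example}
The ideal $Q_6$ is two-level but not diadic. For another example, let
$$I=(x_1y_1,\dots,x_ny_n,\ x_1x_2\cdots x_n).$$
A minimal prime of $I$ consists of one variable from each pair
$\{x_i,y_i\}$, and at least one $x_i$ is chosen. If $j$ of the $x_i$ are
chosen, its levels are $1$ and $j$. Hence $I$ is two-level, and for $n\ge3$
it is neither diadic nor binary.
\end{example}

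We shall use three invariants of the primary decomposition:
\begin{itemize}
\item the big height $h(I)$, which is the largest height of a minimal prime;
\item the largest number $\Delta(I)$ of minimal primes containing one
variable;
\item the largest number $\delta(I)$ of minimal primes that contain one
variable and are not two-level.
\end{itemize}

\section{The First Power with an Embedded Prime}\label{sec:first}

In this section $I$ is an arbitrary square-free monomial ideal. We first
check that the conditions we need pass to minors.

\begin{lemma}\label{lem:minors}
Let $J$ be a minor of $I$ and let $t\ge1$.
\begin{enumerate}
\item If $I^{(t)}=I^t$, then $J^{(t)}=J^t$. If $I^{(t)}=\overline{I^t}$,
then $J^{(t)}=\overline{J^t}$.
\item Suppose that $J$ is neither zero nor the unit ideal. Then
$h(J)\le h(I)$, $\Delta(J)\le\Delta(I)$ and $\delta(J)\le\delta(I)$. If $I$
is two-level or diadic, then so is $J$.
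\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to remove one variable $x$. Let $u$ be a monomial not involving
$x$. If $J$ is the deletion, then
\begin{equation}\label{eq:del}
u\in J^t\iff u\in I^t,\qquad u\in J^{(t)}\iff u\in I^{(t)}.
\end{equation}
If $J$ is the contraction, then
\begin{equation}\label{eq:con}
u\in J^t\iff x^tu\in I^t,\qquad u\in J^{(t)}\iff x^tu\in I^{(t)}.
\end{equation}
Applying these equivalences to $u$ and to its powers gives (1).

The minimal primes of the contraction are the minimal primes of $I$ that do
not contain $x$. If $Q$ is a minimal prime of the deletion, then
$Q\cup\{x\}$ contains a minimal prime $P$ of $I$, and $P\setminus\{x\}=Q$ by
the minimality of $Q$. In both cases we get an injection $Q\mapsto P$ with
$Q=P\setminus\{x\}$. Every level of $Q$ is a level of $P$, and (2) follows.
\end{proof}

In particular, $e(J)\ge e(I)$ for every minor $J$. Looking at the product of
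the variables of each minor, we see that $e(I)>n$ implies that $I$ is
$n$-packed. Hence normally torsion-free ideals have the packing property.

\begin{definition}
The ideal $I$ is \emph{$k$-critical} if $e(I)=k$ and $e(J)>k$ for every
proper minor $J$. A \emph{witness} for a $k$-critical ideal is a monomial
$f\in I^{(k)}\setminus I^k$. The \emph{slack} of a minimal prime $P$ at $f$
is $s_P=v_P(f)-k$, and $P$ is \emph{tight} if $s_P=0$.
\end{definition}

Every ideal with $e(I)=k<\infty$ has a $k$-critical minor.

\begin{lemma}\label{lem:witness}
Let $I$ be $k$-critical, let $f$ be a witness, and let $x$ be a variable.
Then $x$ divides $f$, and $x^tf\in I^k$ for some $t\ge1$. Moreover
$x\notin I$, so $h(I)<d$.
\end{lemma}

\begin{proof}
If $x$ did not divide $f$, then \eqref{eq:del} would give $e(J)\le k$ for
the deletion $J$ of $x$. Now let $J$ be the contraction of $x$. Setting
$x=1$ in $f$ gives an element of $J^{(k)}=J^k$, so $x^kf\in I^k$ by
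\eqref{eq:con}. Finally, $f/x\in I^{(k-1)}=I^{k-1}$, so $x\in I$ would imply
$f\in I^k$.
\end{proof}

The next proposition is the basis of all our counting arguments.

\begin{proposition}\label{prop:mates}
Let $I$ be $k$-critical, let $f$ be a witness, and let $x$ be a variable.
Let $t$ be the least integer with $x^tf\in I^k$, and take any factorization
\begin{equation}\label{eq:fact}
x^tf=g_1\cdots g_k\,r,
\end{equation}
where the $g_j$ are generators and $r$ is a monomial. Then $x$ does not
divide $r$, and there are distinct minimal primes $P_1,\dots,P_k$ containing
$x$ such that
$$v_{P_j}(g_j)=1+t+s_{P_j}\qquad\text{and}\qquad
v_{P_j}(g_i)=1\ \text{ for } i\ne j.$$
\end{proposition}

\begin{proof}
The minimality of $t$ shows that $x$ does not divide $r$. By
Lemma~\ref{lem:witness}, $x^2$ divides $x^tf$, so $x$ divides at least two
of the $g_i$. Therefore, for each $j$,
$$u_j=\frac{r}{x}\prod_{i\ne j}g_i$$
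is a monomial. Since $g_ju_j=x^{t-1}f\notin I^k$, we have
$u_j\notin I^{k-1}=I^{(k-1)}$. Choose a minimal prime $P_j$ with
$$k-2\ \ge\ v_{P_j}(u_j)
=\sum_{i\ne j}v_{P_j}(g_i)+v_{P_j}(r)-v_{P_j}(x).$$
Every generator has order at least $1$ at $P_j$. So this inequality forces
$x\in P_j$, $v_{P_j}(r)=0$, and $v_{P_j}(g_i)=1$ for $i\ne j$. Taking orders
in \eqref{eq:fact} gives the value of $v_{P_j}(g_j)$. This value is at least
$2$, so the $P_j$ are distinct.
\end{proof}

\begin{corollary}\label{cor:Delta}
If $I^t=I^{(t)}$ for all $t\le\Delta(I)$, then $I$ is normally torsion-free.
\end{corollary}

\begin{proof}
If $e(I)=k<\infty$ and $J$ is a $k$-critical minor, then
$k\le\Delta(J)\le\Delta(I)$ by Proposition~\ref{prop:mates} and
Lemma~\ref{lem:minors}.
\end{proof}

Thus, for the cover ideal of a hypergraph of maximum degree $\Delta$, the
first $\Delta$ powers decide normal torsion-freeness, however large the
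hypergraph is. We also recover the following known fact.

\begin{corollary}\label{cor:square}
If $I$ has the packing property, then $I^2=I^{(2)}$.
\end{corollary}

\begin{proof}
Otherwise $I$ has a $2$-critical minor $J$. Each variable lies in two
minimal primes of $J$, so $\height J\ge2$. The product of the variables
divides a witness, so it is not in $J^2$. Hence $\beta_1(J)=1$, a
contradiction.
\end{proof}

\section{Two-level Ideals and the Packing Property}\label{sec:two}

In this section we compare the number of primes supplied by
Proposition~\ref{prop:mates} with the dimension of the space that they span.
To a minimal prime $P$ we attach the linear form
$$\sigma_P(\alpha_1,\dots,\alpha_d,\,n)=\sum_{x_i\in P}\alpha_i-n$$
on $\QQ^{d+1}$. We identify a monomial with its exponent vector, so that
$\sigma_P(u,n)=v_P(u)-n$. A \emph{basis} of a set of minimal primes is a
subset whose forms are a basis of the span of the forms of the whole set. A
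basis has at most $d+1$ elements.

Let $I$ be $k$-critical with witness $f$, and put
$$\cS=\{P\in\Min(R/I)\mid P\text{ is two-level and } s_P<c_P\}.$$
Consider a factorization \eqref{eq:fact}. If the prime $P_j$ of
Proposition~\ref{prop:mates} is two-level, then $c_{P_j}=t+s_{P_j}$, so
$P_j\in\cS$. On the other hand, if $P\in\cS$ and $x\notin P$, then
$\sum_j\sigma_P(g_j,1)+v_P(r)=s_P<c_P$. By \eqref{eq:c}, we conclude that
\begin{equation}\label{eq:avoid}
P\in\cS,\ x\notin P\quad\Longrightarrow\quad
\sigma_P(g_j,1)=0\ \text{for all } j,\ \text{ and }\ v_P(r)=s_P.
\end{equation}

\begin{lemma}\label{lem:rank}
Let $I$ be $k$-critical with witness $f$, and let $\cB$ be a basis of $\cS$.
Then every variable lies in at least $k-\delta(I)$ primes of $\cB$.
\end{lemma}

\begin{proof}
Fix $x$ and a factorization \eqref{eq:fact}. Evaluation at
$(g_1,1),\dots,(g_k,1)$ maps the span of the forms of $\cS$ linearly to
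$\QQ^k$. At least $k-\delta(I)$ of the $P_j$ lie in $\cS$, and their images
are nonzero multiples of distinct unit vectors. By \eqref{eq:avoid}, the
image of the map is spanned by the images of the primes of $\cB$ that
contain $x$.
\end{proof}

\begin{theorem}\label{thm:height}
Let $I$ be a square-free monomial ideal. If $I^t=I^{(t)}$ for all
$t\le h(I)+\delta(I)$, then $I$ is normally torsion-free. In particular, for
a two-level ideal it suffices to check the powers up to the big height.
\end{theorem}

\begin{proof}
Suppose that $e(I)=k<\infty$. By Lemma~\ref{lem:minors} we may assume that
$I$ is $k$-critical. Lemmas \ref{lem:rank} and \ref{lem:witness} give
$$d\,(k-\delta(I))\le\sum_{P\in\cB}\height P\le(d+1)\,h(I)<d\,(h(I)+1).$$
Hence $k\le h(I)+\delta(I)$.
\end{proof}

\begin{example}
The edge ideal of a triangle has $e=\Delta=h=2$, and that of a pentagon has
$e=\Delta=h=3$. Both have $\delta=0$. So the bounds in
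Corollary~\ref{cor:Delta} and Theorem~\ref{thm:height} are attained.
\end{example}

To reach the packing property we refine this count in two ways. We weight
each variable by its exponent in $f$, and we make use of the factor $r$ in
\eqref{eq:fact}.

\begin{notation}\label{not:setup}
Let $I$ be two-level and $k$-critical. Among the witnesses of least degree,
choose one whose set $\cT$ of tight primes is maximal under inclusion. Let
$\cF$ be the set of all witnesses of least degree whose set of tight primes
is $\cT$. For a variable $x$, let $\cT(x)$ be the set of primes of $\cT$
containing $x$. This set is nonempty, since otherwise $f/x$ would be a
witness for each $f\in\cF$. Distinct variables $x,y$ are \emph{twins} if
$\cT(x)=\cT(y)$.

Given $f\in\cF$, write $w_x\ge1$ for the exponent of $x$ in $f$. We have
$\cT\subseteq\cS$. Extend a basis $\cB_0$ of $\cT$ to a basis
$\cB=\cB_0\sqcup\cB_1$ of $\cS$, and put $p=|\cB_0|$ and $q=|\cB_1|$. Every
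$P\in\cB_1$ satisfies $0<s_P<c_P$. Let $a_x$ and $b_x$ be the numbers of
primes containing $x$ in $\cB_0$ and in $\cB_1$, and let $n_x=a_x+b_x$. Then
$a_x\ge1$ because $\cT(x)\ne\emptyset$, and $n_x\ge k$ by
Lemma~\ref{lem:rank}. Counting in two ways,
\begin{equation}\label{eq:count}
\sum_xw_xn_x=\sum_{P\in\cB}v_P(f)=k(p+q)+\sum_{P\in\cB_1}s_P.
\end{equation}
Finally, for each $x$ fix a factorization \eqref{eq:fact}, and write $t_x$
and $r_x$ for $t$ and $r$.
\end{notation}

Equation \eqref{eq:count} already settles the diadic case one power at a
time. For edge ideals of graphs, the following statement is in \cite{DDGHN}.

\begin{corollary}\label{cor:diadic}
Let $I$ be diadic and let $n\ge1$. Then $I^t=I^{(t)}$ for all $t\le n$ if
and only if $I$ is $n$-packed.
\end{corollary}

\begin{proof}
One implication was noted after Lemma~\ref{lem:minors}. For the other,
suppose that $k=e(I)\le n$, and replace $I$ by a $k$-critical minor. Since
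all $c_P$ equal $1$, we have $\cS=\cT$ and $q=0$. The forms of $\cT$ vanish
at $(f,k)$, so $p\le d$. Now \eqref{eq:count} gives $k\deg f\le kd$, and
hence $f=x_1\cdots x_d$. Thus $\beta_1(I)<k\le\height I$, and $I$ is not
$n$-packed.
\end{proof}

\begin{lemma}\label{lem:rest}
In Notation~\ref{not:setup}, the following hold for every variable $x$.
\begin{enumerate}
\item If a variable $y$ divides $r_x$, then $y\ne x$ and
$\cT(y)\subseteq\cT(x)$.
\item Each prime of $\cB_1$ contains $x$ or a variable dividing $r_x$. In
particular, if $r_x=1$, then $n_x\ge q+1$.
\item If $r_x\ne1$, then $n_x\ge k+1$.
\item If $t_x=1$, then $n_x\ge k+\deg r_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:avoid} and the fact that $x$ does
not divide $r_x$. Write $t=t_x$ and $r=r_x$. Taking orders in
\eqref{eq:fact} gives
\begin{equation}\label{eq:tight}
\sum_{j=1}^k\sigma_E(g_j,1)+v_E(r)=t\qquad\text{for } E\in\cT(x).
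\end{equation}

For (3), evaluate the forms of $\cS$ at the $k+1$ points
$(g_1,1),\dots,(g_k,1)$, $(x,0)$. By \eqref{eq:avoid}, the primes not
containing $x$ are sent to $0$. So it suffices to show that the images span
$\QQ^{k+1}$. The images of $P_1,\dots,P_k$ span the hyperplane
$$\Big\{(\alpha_1,\dots,\alpha_k,\gamma)\ \Big|\
\sum_j\alpha_j/(t+s_{P_j})=\gamma\Big\}.$$
Choose $E\in\cT$ containing a variable of $r$. By (1), $x\in E$. By
\eqref{eq:tight}, the image of $E$ has $\gamma=1$, all $\alpha_j\ge0$, and
$\sum_j\alpha_j<t$. It therefore lies outside this hyperplane.

For (4), write $r=y_1\cdots y_m$ as a product of variables. Let $A$ be the
set of $j$ such that $\sigma_E(g_j,1)\ne0$ for some $E\in\cT$. Evaluate the
forms of $\cT$ at the $k+m$ points $(g_j,1)$ and $(y_i,0)$. By
\eqref{eq:avoid} and \eqref{eq:tight}, the primes not containing $x$ are
sent to $0$, and the others are sent to unit vectors. The unit vector of
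each $j\in A$ occurs, and so does that of each $y_i$. Hence $a_x\ge|A|+m$.

Next evaluate the forms of $\cS$ at the points $(g_j,1)$ with $j\notin A$.
This kills $\cB_0$ and the primes of $\cB_1$ not containing $x$. The primes
$P_j$ with $j\notin A$ have independent images. Hence $b_x\ge k-|A|$, and
(4) follows.
\end{proof}

We now distinguish two cases, according to whether twins exist. When they do
not, we find a witness that is not integral over $I^k$.

\begin{proposition}\label{prop:notwins}
In Notation~\ref{not:setup}, if there are no twins, then
$f\notin\overline{I^k}$.
\end{proposition}

\begin{proof}
Let $U$ be the set of variables $u$ for which $\cT(u)$ is minimal under
inclusion, and put $m=|U|$. Since there are no twins,
Lemma~\ref{lem:rest}(1) shows that $r_u=1$ for all $u\in U$.

Suppose that $f^M\in I^{kM}$, so that $f^M$ is divisible by a product
$h_1\cdots h_{kM}$ of generators. Comparing orders at the tight primes shows
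that $v_E(h_i)=1$ for all $i$ and all $E\in\cT$. Since each variable lies in
a tight prime, it also shows that $f^M=h_1\cdots h_{kM}$.

Assign to each variable $x$ some $u\in U$ with $\cT(u)\subseteq\cT(x)$. Two
variables with the same $u$ lie in a common tight prime, so they cannot both
divide $h_i$. Thus $\deg h_i\le m$ for all $i$.

Let $\nu_i$ be the number of $P\in\cB_1$ with $\sigma_P(h_i,1)\ne0$. We
claim that $\nu_i\ge1$. Indeed, $h_i$ divides $f$, and
$f/h_i\notin I^{k-1}=I^{(k-1)}$. So some minimal prime $P$ has
$\sigma_P(h_i,1)>s_P$, and then $P\in\cS$ by \eqref{eq:c}. Hence some form
of $\cB$ is nonzero at $(h_i,1)$, and this form does not belong to $\cB_0$.

For $P\in\cB_1$ we have $\sum_i\sigma_P(h_i,1)=Ms_P<Mc_P$. So fewer than $M$
terms of this sum are nonzero, and
$$kM\le\sum_i\nu_i<qM.$$
In particular, $q>k$. Since $\sigma_P(h_i,1)\le\deg h_i-1\le m-1$, we obtain
\begin{align*}
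M\sum_{P\in\cB_1}s_P
&\le\sum_i\big((\deg h_i-1)+(m-1)(\nu_i-1)\big)\\
&\le M\big(\deg f-k+(m-1)(q-k)\big).
\end{align*}
Together with \eqref{eq:count} and $p+q\le d+1$, this gives
$$\sum_xw_xn_x\le kd+\deg f+(m-1)(q-k).$$
On the other hand, parts (2) and (3) of Lemma~\ref{lem:rest} show that
$n_x\ge k+1$ for all $x$, and that $n_u\ge q+1$ for $u\in U$. Therefore
$$\sum_xw_xn_x\ge(k+1)\deg f+m(q-k).$$
It follows that $k\deg f+(q-k)\le kd$. This is impossible, because
$\deg f\ge d$ and $q>k$.
\end{proof}

When twins exist, we count the remaining variables, and the count turns out
to be exact.

\begin{lemma}\label{lem:twins}
In Notation~\ref{not:setup}, suppose that $x$ and $y$ are twins. Then the
following hold for every choice of $f$ and $\cB$.
\begin{enumerate}
\item $f=x_1\cdots x_d$, $d=3k$ and $p+q=3k+1$.
\item $a_x=a_y=1$, and $n_z=k+1$ for all $z\ne x,y$.
\item $q=b_x+b_y\ge k+1$.
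\item Each prime of $\cB_1$ has height $k+1$ and contains the support of a
generator of degree $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation about an arbitrary $f'\in\cF$. The monomial
$f'x/y$ lies in $I^{(k)}$, because no tight prime contains $y$ without
containing $x$. It has the same degree as $f'$, and it has order $k$ at each
prime of $\cT$. If it is a witness, then it lies in $\cF$ by the maximality
of $\cT$. If it is not, then it is exactly a product of $k$ generators, since
each variable lies in a prime of $\cT$. In the second case, \eqref{eq:c}
shows that $\sigma_P(f'x/y,k)$ is divisible by $c_P$ for every minimal prime
$P$. The same holds with $x$ and $y$ exchanged.

Every witness is divisible by $y$, so repeated multiplication by $x/y$
eventually leaves $\cF$. Hence there is an $f\in\cF$ with
$$xf=g_1\cdots g_k\,y$$
for some generators $g_j$. It is enough to prove the lemma for this $f$,
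since (1) then shows that $\cF$ has only one element.

Each $g_j$ has order $1$ at all tight primes. So the primes $P_j$ of
Proposition~\ref{prop:mates} are not tight, and
$\deg g_j\ge v_{P_j}(g_j)\ge3$. Thus
\begin{equation}\label{eq:3k}
\deg f=\sum_j\deg g_j\ge3k.
\end{equation}
The forms of $\cB_0$ vanish at all $(g_j,1)$, so the proof of
Lemma~\ref{lem:rank} gives $q\ge b_x\ge k$. By parts (2) and (3) of
Lemma~\ref{lem:rest}, we have $n_z\ge k+1$ for every variable $z$.

We claim that each $P\in\cB_1$ contains exactly one of $x$ and $y$, and that
$s_P$ is at most the exponent of this variable in $f$. The number
$$s_P+v_P(x)-v_P(y)=\sum_j\sigma_P(g_j,1)$$
is divisible by $c_P$, while $0<s_P<c_P$. So $P$ contains exactly one of $x$
and $y$. If $y\in P$, then $s_P=1\le w_y$. If $x\in P$, then $s_P=c_P-1$.
For $0\le i<s_P$, the number $s_P-i$ is not divisible by $c_P$. By the
opening observation and induction on $i$, we get $f(y/x)^i\in\cF$ for these
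$i$. All these witnesses are divisible by $x$, so $s_P\le w_x$. The claim is
proved.

Put $w=\deg f-w_x-w_y$, so that $w\ge d-2$. Now count as in
\eqref{eq:count}, leaving out $x$ and $y$. By the claim, each prime of
$\cB_1$ contributes at most $k$. Hence
\begin{align*}
(k+1)w\le\sum_{z\ne x,y}w_zn_z
&\le k(p+q)-a_x(w_x+w_y)\\
&\le k(d+1)-(w_x+w_y)\\
&\le k(w+3)-(w_x+w_y).
\end{align*}
This says that $\deg f\le3k$. By \eqref{eq:3k}, equality holds throughout.
So every $g_j$ has degree $3$, $a_x=1$, $p+q=d+1$, and $w_z=1$ and $n_z=k+1$
for $z\ne x,y$. Moreover, for each $P\in\cB_1$, the slack $s_P$ equals $w_x$
if $x\in P$ and equals $w_y$ if $y\in P$.

Let $P\in\cB_1$ contain $x$. Then $\sum_j\sigma_P(g_j,1)=c_P$, so some $g_j$
has order $c_P+1\ge3$ at $P$. As $\deg g_j=3$, the prime $P$ contains the
support of $g_j$, and $w_x=s_P=c_P-1=1$. Since $a_y=a_x=1$ and $n_y\ge k+1$,
some prime of $\cB_1$ contains $y$. Hence $w_y=1$ and $q=b_x+b_y\ge k+1$.

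This proves (1), (2) and (3), and it proves (4) for the primes containing
$x$. Exchanging the roles of $x$ and $y$ proves (4) for the primes
containing $y$.
\end{proof}

\begin{proposition}\label{prop:Q6}
In Notation~\ref{not:setup}, if there are twins, then $k=2$ and $I=Q_6$
after renaming the variables.
\end{proposition}

\begin{proof}
Let $x,y$ be twins and let $E\in\cT(x)$. By Lemma~\ref{lem:witness} there is
a variable $z\notin E$. Choose $x'$ with $\cT(x')$ minimal subject to
$\cT(x')\subseteq\cT(z)$. Then $x'\notin E$, so $x'\ne x,y$. By
Lemma~\ref{lem:twins}, $n_{x'}=k+1<q+1$, and Lemma~\ref{lem:rest}(2) gives
$r_{x'}\ne1$. By Lemma~\ref{lem:rest}(1), a variable $y'$ dividing $r_{x'}$
is a twin of $x'$. In particular, $y'\notin E$.

Applying Lemma~\ref{lem:twins} to the disjoint pairs $\{x,y\}$ and
$\{x',y'\}$ shows that $n_z=k+1$ for every variable $z$. Hence $b_x=b_y=k$,
and
$$q=2k,\qquad p=k+1.$$

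Now let $z$ be any variable. Since $n_z<q+1$, some variable $z'$ divides
$r_z$. As $\cT(z')\subseteq\cT(z)$, the monomial $fz/z'$ lies in $I^{(k)}$.
It is not divisible by $z'$, so it is not a witness. Thus $t_z=1$, and
Lemma~\ref{lem:rest}(4) gives $r_z=z'$. By Lemma~\ref{lem:rest}(2),
$b_z+b_{z'}\ge2k$. Both terms are at most $k$, so $b_z=k$ and $a_z=1$.

The primes of $\cB_0$ therefore partition the $3k$ variables, and each has
height $k$. Hence $p=3$, which gives $k=2$, $d=6$ and $q=4$. Write
$\cB_0=\{(x_i,y_i)\mid i=1,2,3\}$.

By Lemma~\ref{lem:twins}(4), each $P\in\cB_1$ has height $3$, and the
product of its variables is a generator. Being minimal, $P$ contains no
prime of $\cB_0$, so it has one variable from each pair. The levels of $P$
are $1$ and $3$, so any two primes of $\cB_1$ share exactly one variable.
After renaming, the primes of $\cB_1$ are the supports of the four monomials
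in \eqref{eq:Q6}. Thus $Q_6\subseteq I$.

Conversely, a generator $g$ of $I$ meets each pair $\{x_i,y_i\}$. If $g$
contains both variables of some pair, it is divisible by a transversal of
the pairs with an even number of $y_i$, so $g\in Q_6$. Otherwise $g$ is
itself a transversal. It cannot have an odd number of $y_i$, because then
its complement would be a prime of $\cB_1$. So again $g\in Q_6$.
\end{proof}

Combining the two cases gives the main theorem.

\begin{theorem}\label{thm:main}
Let $I$ be a two-level square-free monomial ideal, and suppose that $I^k$ is
the first power of $I$ with an embedded prime. If $I^{(k)}=\overline{I^k}$,
then $k=2$ and $Q_6$ is a minor of $I$.
\end{theorem}

\begin{proof}
Let $J$ be a $k$-critical minor of $I$. By Lemma~\ref{lem:minors}, $J$ is
two-level and $J^{(k)}=\overline{J^k}$. Proposition~\ref{prop:notwins} shows
that $J$ has twins, and Proposition~\ref{prop:Q6} applies.
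\end{proof}

\begin{corollary}\label{cor:CC}
For a two-level square-free monomial ideal $I$, the following are
equivalent.
\begin{enumerate}
\item $I$ is normally torsion-free.
\item $I$ has the packing property.
\item $I$ is Fulkersonian and $I^2=I^{(2)}$.
\item $I$ is Fulkersonian and has no minor isomorphic to $Q_6$.
\end{enumerate}
Moreover, every two-level ideal that is Fulkersonian and minimally
non-packing is isomorphic to $Q_6$. Thus the Conforti--Cornu\'ejols
conjecture and the $\tau=2$ conjecture hold for two-level ideals.
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) was noted after Lemma~\ref{lem:minors}.
Theorem~\ref{thm:lehman} and Corollary~\ref{cor:square} give
(2)$\Rightarrow$(3). Since $e(Q_6)=2$, Lemma~\ref{lem:minors} gives
(3)$\Rightarrow$(4). Theorem~\ref{thm:main} gives (4)$\Rightarrow$(1).

If $I$ is Fulkersonian and minimally non-packing, then $Q_6$ is a minor of
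$I$ by the equivalence of (2) and (4). It is not a proper minor, because
$Q_6$ lacks the packing property.
\end{proof}

\begin{remark}\label{rmk:limit}
A counterexample to the Conforti--Cornu\'ejols conjecture must have a
minimal prime with at least three levels. Proposition~\ref{prop:mates} still
applies to such ideals. What fails is \eqref{eq:avoid}: a prime with three
levels may be one of the $P_j$ for one variable, and yet give order greater
than $1$ to a factor $g_i$ for a variable that it does not contain. This is
the source of the term $\delta(I)$ in Theorem~\ref{thm:height}.

The conjecture would remove this term. Indeed, it would give every ideal
that is not normally torsion-free a minor $J$ with $\beta_1(J)<\height J$,
and then $e(I)\le\height J\le h(I)$. We do not know how to remove the term
unconditionally.
\end{remark}

\end{document}
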